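\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\cH}{\widehat{\operatorname{H}}}
\newcommand{\tensor}{\otimes}
\newcommand{\Ltensor}{\otimes^{\mathbf L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Dgr}{D^{\mathrm{gr}}}
\newcommand{\ov}{\overline}
\newcommand{\EE}{\mathscr{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Koszul spaces over arbitrary rings}
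\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a connected space of finite type is both formal and coformal over a commutative ring if and only if it is formal and its cohomology ring is Koszul. The fundamental group and the ring are arbitrary, and torsion is allowed. The cohomology and the completed loop space homology of such a space are Koszul dual. We also show that a simply connected finite complex which is formal and coformal over the integers has torsion-free loop space homology, although its cohomology may have torsion.
\end{abstract}

\maketitle

\section{Introduction}
The aim of this paper is to characterize the spaces that are both formal and coformal, with no restriction on the fundamental group or on the coefficients. Berglund \cite{Be} proved that a nilpotent space of finite $\QQ$-type is rationally formal and coformal precisely when it is formal and has Koszul cohomology, and he raised the problem of removing the nilpotence hypothesis. Berglund and B\"orjeson \cite[Theorem 2.14]{BB1} obtained the analogous result over any field for simply connected spaces. Their methods extend to a principal ideal domain if the homology of the space and of its loop space are both assumed free \cite[Remark 2.26]{BB2}.

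Our main result holds for all connected spaces of finite type and all commutative rings. Two adjustments are needed, and both are forced by examples: the chains on the loop space must be completed, and Koszul algebras must be allowed to be neither flat nor quadratic. With torsion present, homology is no longer a coalgebra, so the argument of \cite{Be} is unavailable. We use instead that formality of an algebra puts a grading on its Koszul dual. The key step is Proposition \ref{prop:retract}, which compares bar constructions in the presence of such a grading, even when the formality quasi-isomorphisms do not respect it.

\vskip10pt

We now set up the statements. Let $R$ be a commutative ring. Algebras are associative augmented $R$-algebras, and a differential graded algebra (dga) is \emph{formal} if a zig-zag of quasi-isomorphisms joins it to its homology. A space $X$ has \emph{finite $R$-type} if $C_*(X;R)$ is quasi-isomorphic to a non-negatively graded complex of finitely generated projective modules. This holds for CW-complexes with finite skeleta. For noetherian $R$ it means that each $\HH_n(X;R)$ is finitely generated.

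Let $X$ be connected and pointed, and let $C$ be the coalgebra of normalized chains on the singular simplices with all vertices at the base point. The \emph{completed cobar construction} is the dga
$$\widehat{\Omega}(X;R)=\prod_{\ell\geq 0}(s^{-1}\ov{C})^{\tensor \ell},$$
and we write $\cH_*(\Omega X;R)$ for its homology. For simply connected $X$ this dga is quasi-isomorphic to $C_*(\Omega X;R)$ by Adams' theorem \cite{Adams}. We say that
\begin{itemize}
\item $X$ is \emph{formal over $R$} if $C^*(X;R)$ is formal;
\item $X$ is \emph{coformal over $R$} if $\widehat{\Omega}(X;R)$ is formal.
\end{itemize}
No topology on $\widehat\Omega(X;R)$ is taken into account. For simply connected spaces these are the usual notions, as in \cite[\S 6]{Vy}; see Remark \ref{rem:aug}.

\begin{definition} \label{def:koszul}
A \emph{weight grading} on a graded algebra $F$ is a multiplicative decomposition $F=\bigoplus_{w\geq 0}F(w)$ with $F(0)=R$ and augmentation ideal $\bigoplus_{w\geq 1}F(w)$. It is \emph{Koszul} if $\Ext^i_F(R,R)$ is concentrated in weight $i$ for all $i$. In that case the $\Ext$-algebra is denoted by $F^!$. A \emph{Koszul algebra} is one that admits a Koszul weight grading. The \emph{completion} of $F$ is the graded algebra with $\widehat F_j=\prod_w F_j(w)$.
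\end{definition}

Over a field this is Priddy's notion \cite{Priddy}, and $F^!$ is the quadratic dual.

\begin{theorem} \label{thm:main}
Let $R$ be a commutative ring and let $X$ be a connected space of finite $R$-type. The following are equivalent:
\begin{enumerate}
\item $X$ is formal and coformal over $R$.
\item $X$ is formal over $R$ and $\HH^*(X;R)$ is a Koszul algebra.
\item $X$ is coformal over $R$ and $\cH_*(\Omega X;R)$ is the completion of a Koszul algebra.
\end{enumerate}
\end{theorem}

We call such a space \emph{Koszul over $R$}. The finite type hypothesis cannot be omitted (Example \ref{ex:infinite}).

\begin{theorem} \label{thm:dual}
Let $X$ be Koszul over $R$ and give $H=\HH^*(X;R)$ any Koszul weight grading. Then $H^!$ is Koszul, $(H^!)^!\cong H$, and there is an isomorphism of algebras
$$\cH_*(\Omega X;R)\cong \widehat{H^!}.$$
If $X$ is simply connected and $R$ is noetherian, then $\HH_*(\Omega X;R)\cong H^!$.
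\end{theorem}

Both theorems are proved in Section \ref{sec:spaces}, using the algebra of Section \ref{sec:algebra}. Example \ref{ex:torsion} is a simply connected $4$-dimensional complex, Koszul over $\ZZ$, whose cohomology has torsion and whose loop space homology is not quadratic. The next result, proved in Section \ref{sec:torsion}, shows that for finite complexes the reverse cannot happen.

\begin{theorem} \label{thm:torsion}
Let $R$ be a principal ideal domain, let $X$ be Koszul over $R$, and suppose that $H=\HH^*(X;R)$ has finite cup-length. Then, for any Koszul weight grading, $H^!$ is a free $R$-module and $H$ is generated in weight $1$ with quadratic relations.
\end{theorem}

\begin{corollary}
If a simply connected finite CW-complex $X$ is formal and coformal over $\ZZ$, then $\HH_*(\Omega X;\ZZ)$ is torsion-free and $\HH^*(X;\ZZ)$ is a quadratic ring.
\end{corollary}

\begin{proof}
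The space is Koszul over $\ZZ$ and its cup-length is at most its dimension. Apply Theorems \ref{thm:dual} and \ref{thm:torsion}.
\end{proof}

In contrast, the loop space homology of a general simply connected finite complex can have $p$-torsion for every prime $p$ \cite{Avramov}.

Over $\QQ$ one can work with Sullivan models, and then no finiteness is needed. Let $(\Lambda V,d)$ be the minimal model of a connected space $X$ and let $d_1$ be the quadratic part of $d$. We call $(V,d_1)$ the \emph{homotopy Lie coalgebra}. It is \emph{Koszul} if $V$ has a grading by positive weights, preserved by $d_1$, such that the cohomology of $(\Lambda V,d_1)$ in word length $p$ has weight $p$. In the next theorem, \emph{formal} refers to commutative dgas and \emph{coformal} means that $(\Lambda V,d)\cong(\Lambda V,d_1)$.

\begin{theorem} \label{thm:rational}
For every connected space $X$ the following are equivalent:
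\begin{enumerate}
\item $X$ is formal and coformal.
\item $X$ is formal and $\HH^*(X;\QQ)$ is a Koszul algebra.
\item $X$ is coformal and its homotopy Lie coalgebra is Koszul.
\item The minimal model of $X$ is that of a graded commutative Koszul algebra.
\end{enumerate}
\end{theorem}

In characteristic zero, a commutative dga is formal if and only if it is formal as an associative dga \cite{Saleh}. So for spaces of finite $\QQ$-type, Theorems \ref{thm:main} and \ref{thm:rational} describe the same class. For nilpotent spaces of finite $\QQ$-type we recover the theorem of \cite{Be}.

Non-nilpotent spaces with Koszul cohomology were studied by Papadima and Yuzvinsky \cite{PY} over $\QQ$, and by Positselski \cite{Po} over any field, for algebras generated in cohomological degree $1$. Theorem \ref{thm:rational} is close in substance to the operadic results of \cite[\S 2]{Be}; we include it with a short direct proof. The main new results are Theorems \ref{thm:main}, \ref{thm:dual} and \ref{thm:torsion}. Diagonal vanishing of $\Ext$ has been used before to define Koszul algebras over a non-semisimple base, for instance in \cite{Madsen}. Lemma \ref{lem:pure} is the standard purity argument, cf.\ \cite[Lemma 5.5.1]{RSW}, and Proposition \ref{prop:bidual} is well known over a field, cf.\ \cite[\S 3.1]{DAGX}. Finally, Example \ref{ex:converse} gives a negative answer to a question in \cite[Remark 2.15]{BB1}: Koszul duality between cohomology and loop space homology does not imply formality.

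\section{Koszul duality for algebras over a ring} \label{sec:algebra}
Complexes are graded homologically, with $M^n=M_{-n}$. A complex $P$ is \emph{semiprojective} if it consists of projective modules and $\Hom_R(P,-)$ preserves quasi-isomorphisms. We write $M^\vee=\RHom_R(M,R)$. Retracts of complexes are taken in the derived category of $R$, and morphisms of dgas may be morphisms in the homotopy category. A bar over an algebra or coalgebra denotes its reduced part.

\subsection{The dual of the bar construction}
For a dga $A$, choose a quasi-isomorphism $A^c\to A$ with $\ov{A^c}$ semiprojective. We write $BA$ for the bar construction of $A^c$, which represents $R\Ltensor_AR$, and we put
$$DA=\Hom_R(BA,R).$$
This dga represents $\RHom_A(R,R)$. We may equally use an $A_\infty$-model of $\ov A$ on a semiprojective complex.

A morphism $A\to DE$ is represented by a twisting morphism $BA\to DE$, that is, by a Maurer--Cartan element of the convolution algebra $\Hom_R(\ov BA\tensor \ov BE,R)$. This description, and the corresponding notion of homotopy, are symmetric in $A$ and $E$. Thus $D$ is adjoint to itself; see also \cite[\S 5.2.5]{HA}. The unit $\eta_A\colon A\to DDA$ satisfies
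\begin{equation} \label{eq:triangle}
D(\eta_A)\circ\eta_{DA}=\mathrm{id}_{DA}.
\end{equation}

Suppose that $A=\bigoplus_\gamma A(\gamma)$ has an additional grading, preserved by the differential. We then choose $A^c$ graded, with support in the monoid generated by the support of $A$. With $DA(\gamma)=\Hom_R(BA(\gamma),R)$ we have
$$DA=\prod_\gamma DA(\gamma)\ \supseteq\ \Dgr A:=\bigoplus_\gamma DA(\gamma).$$
There is a homogeneous unit $\eta^{\mathrm{gr}}_A\colon A\to\Dgr\Dgr A$, and the two composites
\begin{equation} \label{eq:square}
A\to \Dgr\Dgr A\to D\Dgr A,\qquad A\to DDA\to D\Dgr A
\end{equation}
agree, both being adjoint to the inclusion $\Dgr A\to DA$.

If $F$ has zero differential, its degree $j$ can serve as an additional grading. Then
\begin{equation} \label{eq:ext}
\HH_{-j-i}(DF(j))=\text{the part of $\Ext^i_F(R,R)$ of internal degree $j$}.
\end{equation}
Hence a weight grading on $F$ is Koszul if and only if each $DF(j,w)$ has homology only in degree $-j-w$. We grade $F^!=\HH_*(\Dgr F)$ by this total degree and by the weight $w$.

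\subsection{Gradings and formality}
Let $\tau_{\geq j}M\subseteq M$ be the subcomplex consisting of the cycles of degree $j$ and all elements of higher degree.

\begin{lemma} \label{lem:pure}
Let $E$ be a dga graded by $\NN^2$ and let $\phi\colon\NN^2\to\ZZ$ be additive. If each $E(\gamma)$ has homology only in degree $\phi(\gamma)$, then $\bigoplus_\gamma E(\gamma)$ and $\prod_\gamma E(\gamma)$ are formal. The zig-zag respects the grading, and it consists of commutative dgas if $E$ is commutative.
\end{lemma}

\begin{proof}
Take the sum, or the product, of the quasi-isomorphisms
$$E(\gamma)\leftarrow\tau_{\geq\phi(\gamma)}E(\gamma)\to\HH_{\phi(\gamma)}(E(\gamma)).$$
They are multiplicative because $\phi$ is additive.
\end{proof}

In particular, if $F$ is Koszul and lives in non-negative or in non-positive degrees, then
\begin{equation} \label{eq:koszulformal}
\Dgr F\simeq F^!,\qquad DF\simeq\widehat{F^!}.
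\end{equation}

\begin{proposition} \label{prop:retract}
Let $A=\bigoplus_{t\in\ZZ}A(t)$ be a dga with an additional grading, and grade $H=\HH_*(A)$ by its degree $j$ and by $t$. If $A$ is formal after the grading $t$ is forgotten, then $BH(j,t)$ is a retract of $BA(t)$ for all $j$ and $t$.
\end{proposition}

\begin{proof}
Let $S=R[\hbar]$ and form the Rees algebra $\mathscr{R}A=\bigoplus_{j\in\ZZ}\tau_{\geq j}A$, on which $\hbar$ acts by the inclusions $\tau_{\geq j+1}A\subseteq\tau_{\geq j}A$. This is an augmented dg $S$-algebra graded by $j$, and $\mathscr R$ preserves quasi-isomorphisms. Both $\hbar$ and $\hbar-1$ act injectively, and
$$\mathscr RA/(\hbar-1)=A,\qquad \mathscr RA/\hbar\xrightarrow{\ \simeq\ }H,$$
where $H_j$ lies in the $j$-th component. Put $T=S\Ltensor_{\mathscr RA}S=\bigoplus_jT_j$. Derived base change along $\hbar\mapsto1$ and $\hbar\mapsto0$ identifies $BA$ with the homotopy colimit of the maps $\hbar\colon T_{j+1}\to T_j$, and $BH(j)$ with the cone of $T_{j+1}\to T_j$. We obtain maps
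$$BH(j)\xleftarrow{\ q\ }T_j\xrightarrow{\ u\ }BA,$$
which are homogeneous with respect to $t$.

Now forget $t$. Since $A$ is formal, $\mathscr RA\simeq\mathscr RH=S\tensor H$, and so $T\simeq S\tensor BH$ as complexes of graded $S$-modules. For the latter complex, $T_j=\bigoplus_{j'\geq j}BH(j')$, the map $u$ is the inclusion of a summand, and $q$ is the projection onto a summand. Thus $u$ has a left inverse and $q$ has a right inverse in the derived category.

These inverses need not be homogeneous. But $u$ and $q$ are, so the $(t,t)$-components of the inverses are one-sided inverses of $u(t)$ and $q(t)$. Hence $BH(j,t)$ is a retract of $T_j(t)$, which is a retract of $BA(t)$.
\end{proof}

\subsection{Biduality}
A complex is \emph{pseudo-coherent} if it is quasi-isomorphic to a bounded below complex of finitely generated projectives, and \emph{perfect} if the latter can be taken bounded. We use the following facts from \cite{Stacks}. Both classes are closed under retracts. A pseudo-coherent complex without homology below degree $a$ has a representative as above in degrees $\geq a$. One of Tor-amplitude $[a,b]$ has a representative in degrees $[a,b]$.

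Call a complex \emph{admissible} if it is quasi-isomorphic to a semiprojective complex $P$ of finitely generated projectives concentrated in cohomological degrees $\geq1$. Then $P^\vee=\Hom_R(P,R)$ is semiprojective too, and $P^{\vee\vee}=P$.

\begin{lemma} \label{lem:adm}
A retract of an admissible complex is admissible. An admissible complex with bounded homology is perfect.
\end{lemma}

\begin{proof}
Let $Y$ be a retract of $P$. Then $Y\simeq Y^{\vee\vee}$, and $Y^\vee$ is a retract of $P^\vee$. So $Y^\vee$ is represented by a complex $L$ of finitely generated projectives in degrees $\geq1$, which is a chain homotopy retract of $P^\vee$. Therefore $\Hom_R(L,R)\simeq Y$ is a chain homotopy retract of $P$, and it is semiprojective.

If $\HH^{>n}(P)=0$, then $P$ is homotopy equivalent to a complex $Q$ of projectives with $Q^{>n}=0$. The equivalence $P\to Q$ factors through the perfect complex $P/P^{>n}$, of which $P$ is thus a retract.
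\end{proof}

\begin{proposition} \label{prop:bidual}
Let $A$ be a dga.
\begin{enumerate}
\item If $\ov A$ is admissible, then $\eta_A$ is a quasi-isomorphism, $DA$ has no homology in negative degrees, and $\ov B(DA)\simeq\ov A^{\,\vee}$.
\item Suppose that $A$ is graded by $\NN^2$, that $\ov A$ is supported where the second coordinate $w$ is positive, and that every $\ov A(\gamma)$ is perfect. Then $\eta_A^{\mathrm{gr}}$ is a quasi-isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose $P\simeq\ov A$ as in the definition of admissibility. It is homotopy equivalent to $\ov{A^c}$, so homotopy transfer \cite{Markl} makes it an $A_\infty$-model of $\ov A$. The module $V=(sP)^\vee$ is finitely generated projective in each degree and vanishes in negative degrees. Hence
$$DA\simeq E:=\Hom_R(BP,R)=\prod_{\ell\geq0}V^{\tensor\ell},$$
which vanishes in negative degrees.

By the same finiteness, multiplication $E\tensor V\to\ov E$ is an isomorphism of graded left $E$-modules. For degree reasons the $E\tensor V_{\leq i}$ are dg submodules, with successive quotients $E\tensor V_i$. So $R\Ltensor_E\ov E\simeq R\tensor_E\ov E=V$. Now $\ov BE$ is the suspension of the standard model of $R\Ltensor_E\ov E$. It follows that the map
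$$\theta\colon\ov BE\to sV=P^\vee,$$
which sends $[e]$ to the linear part of $e$ and kills longer words, is a quasi-isomorphism. It is a map of semiprojective complexes, so its dual $P\to\ov DE$ is a quasi-isomorphism as well. This dual is the linear component of $\eta_A$.

(2) Take $P=\bigoplus P(\gamma)$ with each $P(\gamma)$ a bounded complex of finitely generated projectives. Then $E=\Dgr A$ is the tensor algebra on $V=\bigoplus(sP(\gamma))^\vee$. Filter $\ov E=E\tensor V$ by the weight $w$ of $V$. The successive quotients are the dg modules $E\tensor V(w)$, and the argument concludes as before, one $\gamma$ at a time.
\end{proof}

\begin{corollary} \label{cor:double}
Let $F$ be a Koszul algebra in non-negative or in non-positive degrees, such that every $F_j(w)$ is perfect. Then $F^!$ is Koszul, $(F^!)^!\cong F$, and $D(F^!)\simeq\widehat F$.
\end{corollary}

\begin{proof}
By \eqref{eq:koszulformal} and Proposition \ref{prop:bidual}(2), $\Dgr(F^!)\simeq F$. The component of $F^!$ indexed by $(j,w)$ has degree $j'=-j-w$. The corresponding component of $\Dgr(F^!)$ has homology only in degree $j=-j'-w$, so $F^!$ is Koszul with dual $F$. The last assertion follows from Lemma \ref{lem:pure}.
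\end{proof}

\subsection{Koszul algebras and formality}

\begin{theorem} \label{thm:algebra}
Let $A$ be a dga with $\ov A$ admissible, and let $H=\HH_*(A)$. The following are equivalent:
\begin{enumerate}
\item $A$ and $DA$ are formal.
\item $A$ is formal and $H$ is Koszul.
\item $DA$ is formal and $\HH_*(DA)$ is the completion of a Koszul algebra.
\end{enumerate}
In this case, for any Koszul weight grading on $H$, the algebra $H^!$ is Koszul, $(H^!)^!\cong H$ and $DA\simeq\widehat{H^!}$.
\end{theorem}

\begin{proof}
Put $U=\HH_*(DA)$. By Proposition \ref{prop:bidual}, $U$ lives in non-negative degrees and $A\simeq DDA$.

(1)$\Rightarrow$(2): Since $DA\simeq U$, we have $A\simeq DU$. Use the degree $t$ of $U$ as an additional grading, and let $A'=\Dgr U$. By \eqref{eq:ext}, the cohomology of $DU(t)$ lies in degrees $\geq t$. Thus $A'\to DU$ is a quasi-isomorphism, and
$$H^n\cong\HH^n(A')=\bigoplus_{t+w=n}\Ext^w_U(R,R)_t .$$
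As $\Hom_U(R,R)=R$, the index $w$ is a weight grading on $H$. We show that it is Koszul.

By \eqref{eq:triangle}, $\eta_{DA}$ is a quasi-isomorphism, and hence so is $\eta_U$. The composite
$$U\to DDU\to DA'=\prod_tDA'(t)$$
is therefore a quasi-isomorphism. By \eqref{eq:square} it carries $U_t$ into the factor $DA'(t)$. Consequently $DA'(t)$ has homology only in degree $t$.

The dga $A'\simeq A$ is formal, so Proposition \ref{prop:retract} shows that $DH(-n,t)$ is a retract of $DA'(t)$. By \eqref{eq:ext}, a non-zero class in $\Ext_H^i(R,R)$ indexed by $(-n,t)$ must then satisfy $n-i=t$. This says that $i=w$.

(2)$\Rightarrow$(1),(3): By \eqref{eq:koszulformal}, $DA\simeq DH\simeq\widehat{H^!}$, which has zero differential. For $w\geq1$, each $H^n(w)$ is a retract of $\ov A$, so it is perfect by Lemma \ref{lem:adm}. Corollary \ref{cor:double} now gives (3) and the final assertions of the theorem.

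(3)$\Rightarrow$(2): Suppose that $DA\simeq U=\widehat G$ with $G$ Koszul. We first establish finiteness properties of $G$. For $w\geq1$ consider the algebra maps $G\to U\to G/G(>w)$. The composite is homogeneous and is an isomorphism in weights $\leq w$. We therefore get maps
$$\iota_w\colon BG(w)\to\ov BU,\qquad \rho_w\colon\ov BU\to B(G/G(>w))(w)\simeq BG(w)$$
with $\rho_w\iota_w=\mathrm{id}$ and $\rho_w\iota_{w'}=0$ for $w'\neq w$. By Proposition \ref{prop:bidual}(1), $\ov BU\simeq\ov A^{\,\vee}$ and $\ov DU\simeq\ov A$. Dualizing, we see that the canonical map
$$\bigoplus_{w\geq1}DG(w)\to\prod_{w\geq1}DG(w)$$
factors through $\ov A$. This map is a quasi-isomorphism, since $DG(t,w)$ has cohomology only in degree $t+w$ and $t\geq0$. So the augmentation ideal of $G^!$ is a retract of $\ov A$. By Lemma \ref{lem:adm} it is admissible, and every $DG(t,w)$ is perfect.

The complex $BG(t,w)$ is a retract of $\ov A^{\,\vee}$, so it agrees with its double dual $DG(t,w)^\vee$ and is perfect too. Its filtration by bar length is finite. The first term is $sG_t(w)$, and the other quotients are finite sums of derived tensor products of components of lower weight. By induction on $w$, every $G_t(w)$ is perfect.

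Corollary \ref{cor:double} now shows that $G^!$ is Koszul and that $D(G^!)\simeq\widehat G\simeq DA$. Applying Proposition \ref{prop:bidual}(1) to both $A$ and $G^!$, we conclude that
$$A\simeq DDA\simeq DD(G^!)\simeq G^!.\qedhere$$
\end{proof}

\section{Homotopy theory and Koszul duality} \label{sec:spaces}

\begin{proposition} \label{prop:cochains}
Let $X$ be connected and of finite $R$-type, and let $A=C^*(X;R)$. Then $\ov A$ is admissible and $\widehat\Omega(X;R)\simeq DA$.
\end{proposition}

\begin{proof}
The reduced integral chain complex of $X$ is homotopy equivalent to $\bigoplus_{n\geq1}K_n$, where $K_n$ is a free resolution of $\HH_n(X;\ZZ)$ placed in degrees $n$ and $n+1$. Each $K_n\tensor R$ is a retract of a pseudo-coherent complex and has Tor-amplitude $[n,n+1]$. It is thus homotopy equivalent to a complex $L_n$ of finitely generated projectives in these two degrees. Put $L=\bigoplus L_n$. Then $\ov C\simeq L$ and $\ov A\simeq L^\vee=\bigoplus L_n^\vee$. A direct sum of bounded complexes of projectives is semiprojective, so $\ov A$ is admissible.

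We may take $A=\Hom_R(C,R)$. Evaluation of cochains on chains then gives a map of dgas $\widehat\Omega(X;R)\to DA$. Both sides are complete for the filtration by word length. On the $\ell$-th quotient the map is, up to homotopy equivalence and a shift, the isomorphism $L^{\tensor\ell}\to\Hom_R((L^\vee)^{\tensor\ell},R)$. Hence it is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:dual}]
Everything follows from Proposition \ref{prop:cochains} and Theorem \ref{thm:algebra}, except the last sentence of Theorem \ref{thm:dual}. If $X$ is simply connected and $R$ is noetherian, then $\HH_t(\Omega X;R)=\prod_wH^!_t(w)$ is a noetherian module. So only finitely many factors are non-zero.
\end{proof}

\begin{remark} \label{rem:aug}
It makes no difference whether the formality zig-zags are required to preserve augmentations. With $P$ as in Proposition \ref{prop:bidual}, the cofibrant model $\Omega BP$ of $C^*(X;R)$ is generated in positive cohomological degrees. So every map from it to $\HH^*(X;R)$ is augmented. The dga $\widehat\Omega(X;R)$ has a cofibrant model in non-negative degrees, whose augmentation factors through $\HH_0$. So a map from that model to its homology, normalized to induce the identity, is augmented.
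\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
Conditions (2) and (4) are equivalent by uniqueness of minimal models. Write $H=\HH^*(X;\QQ)$. We use that the acyclic closure of a minimal Sullivan algebra $M=(\Lambda V,d)$ gives
\begin{equation} \label{eq:closure}
\HH_*(BM)\cong\Lambda(sV),
\end{equation}
see \cite[Chapter 3]{FHT2}. The construction respects any additional grading of $V$ preserved by $d$.

(1)$\Rightarrow$(2): The model $M=(\Lambda V,d_1)$ is graded by $t=$ cohomological degree minus word length. By \eqref{eq:closure}, $BM(t)$ has cohomology only in degree $t$. By Proposition \ref{prop:retract}, the same holds for $BH(-n,t)$. So $\Tor^H_i(\QQ,\QQ)$ is concentrated where $i=n-t$. This means that word length induces a Koszul weight grading on $H$.

(2)$\Rightarrow$(3): The minimal model of $X$ is the bigraded model $(\Lambda V,d)$ of $H$ \cite[\S 3]{HS}, which we construct homogeneously with respect to weight. It has a resolution degree $k\geq0$, lowered by one by $d$, and its cohomology lies in resolution degree $0$. By \eqref{eq:closure}, the generators of resolution degree $k$ embed in $\Tor^H_{k+1}(\QQ,\QQ)$, so they have weight $k+1$. Thus the word length of any monomial is its weight minus its resolution degree. It follows that $d=d_1$, and that word length equals weight on cohomology.

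(3)$\Rightarrow$(1): The model $(\Lambda V,d_1)$ is graded by $(t,w)\in\NN^2$, and its $(t,w)$-component has cohomology only in degree $t+w$. Apply Lemma \ref{lem:pure}.
\end{proof}

\begin{remark}
The proof contains the theorem of \cite{PY}: a formal space has $V=V^1$ if and only if cohomological degree is a Koszul weight grading on $H$. Indeed, $V=V^1$ forces $d=d_1$ and makes word length equal to degree. Conversely, if weight equals degree on $H$, then a generator of weight $k+1$ and resolution degree $k$ has cohomological degree $1$.
\end{remark}

\section{Torsion in the loop space homology of Koszul spaces} \label{sec:torsion}
The commutativity of the cup product has not been used over a general ring so far. It enters now, through a Hopf algebra argument in the style of Milnor and Moore \cite{MM}.

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Put $G=H^!$. We grade $H$ and $G$ by $(t,w)$, where $H(t,w)=H^{t+w}(w)$ and $G(t,w)=G_t(w)$. By Section \ref{sec:algebra}, $t\geq 0$ on both. All these components are finitely generated, and the complexes $BH(t,w)$ and $BG(t,w)$ are perfect. In a complex graded by $(t,w)$, define the \emph{excess} of a homogeneous element to be its homological degree minus $t$.

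\emph{Step 1: $H$ has bounded weight.} If $\ov H/\ov H{}^2=\Tor_1^H(R,R)$ is non-zero in weight $w$, then by universal coefficients so is $\Ext^1_H(R,R)$ or $\Ext^2_H(R,R)$. Hence $H$ is generated in weights $\leq2$. If $c$ is the cup-length, then $H(w)=0$ for $w>2c$.

\emph{Step 2: reduction modulo a prime.} Suppose that $G$ has $p$-torsion for a prime element $p$, and let $k=R/p$. Let $\EE$ be the dual $\Dgr(k\tensor H^c)$, formed over $k$. Since the $BH(t,w)$ are perfect, $\EE\simeq k\Ltensor_RG$. So $E=\HH_*(\EE)$ consists of $G/pG$ in excess $0$ and the non-zero module $\Tor_1^R(k,G)$ in excess $1$.

We have $k\Ltensor_{\EE}k\simeq k\Ltensor_RBG$ and $BG(t,w)\simeq H(t,w)^\vee$. The homology of $k\Ltensor_RH(t,w)^\vee$ lies in degrees $t+w$ and $t+w-1$. By Step 1,
\begin{equation} \label{eq:bound}
\text{the homology of $k\Ltensor_{\EE}k$ has excess at most $2c$.}
\end{equation}

\emph{Step 3: an exterior subalgebra.} As $H$ is graded commutative, multiplication defines a morphism of dgas $H^c\tensor H^c\to H$. Reduce modulo $p$, apply $\Dgr$, and use the K\"unneth isomorphism. This gives a homogeneous counital algebra map $\Delta\colon E\to E\tensor E$.

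Choose a non-zero homogeneous $\xi\in E$ of excess $1$ and of least weight. By minimality $\xi$ is primitive, and $\xi^2=0$ because $E$ has no elements of excess $2$. Choose a homogeneous functional $\lambda$ on $E$ with $\lambda(\xi)=1$, and put $\partial=(\lambda\tensor1)\Delta$. Then
$$\partial(\xi x)=x\pm\xi\,\partial(x)\qquad\text{for all } x\in E.$$
So $\xi x=0$ implies $x\in\xi E$, which means that $E$ is a free left module over $\Lambda=k[\xi]/(\xi^2)$. Elements of excess $1$ are killed by $\xi$, so $E/\xi E$ is concentrated in excess $0$.

\emph{Step 4: a contradiction.} Truncating, we may replace $\EE$ by a quasi-isomorphic dga concentrated in excess $0$ and $1$. A cycle representing $\xi$ then has square zero, so it defines a map of dgas $\Lambda\to\EE$. By Step 3, the right $\EE$-module $M=k\Ltensor_\Lambda\EE$ has homology $E/\xi E$, of excess $0$.

Filter $M$ by weight. The quotients $M(w)$ are trivial $\EE$-modules. Thus $k\Ltensor_\Lambda k\simeq M\Ltensor_\EE k$ has a filtration, finite in each weight, with quotients $M(w)\tensor_k(k\Ltensor_\EE k)$. By \eqref{eq:bound} its homology has excess at most $2c$. But for every $\ell$ the word $[\xi|\cdots|\xi]$ of length $\ell$ is a non-zero class of excess $2\ell$. This is a contradiction.

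So each $G_t(w)$ is torsion-free, hence free. We may therefore compute $H\cong G^!$ with the ordinary bar complex of $G$. Let $W$ be the graded dual of $sG(1)$. The diagonal cohomology of the dual complex is the tensor algebra on $W$ modulo the ideal generated by the image of the dual of $G(2)$ in $W\tensor W$. Hence $H$ is quadratic.
\end{proof}

\begin{remark}
The bound on the cup-length is needed in this algebraic argument. Let $H=\ZZ[x]/(mx)$ with $m\geq2$ and $x$ of even degree and weight $2$. Tate's resolution \cite{Tate} shows that, for $i>0$, the group $\Ext^i_H(\ZZ,\ZZ)$ is $\ZZ/m$ in weight $i$ if $i$ is even, and zero if $i$ is odd. So $H$ is Koszul and $H^!$ has torsion. We do not know whether the hypothesis can be removed for cohomology rings of formal spaces.
\end{remark}

\section{Examples} \label{sec:examples}

\begin{example} \emph{Polyhedral products of spheres.}
Let $K$ be a flag complex on $\{1,\ldots,r\}$ and let $n_1,\ldots,n_r\geq1$. Let $X\subseteq\prod_i S^{n_i}$ be the union of the subproducts indexed by the faces of $K$. Model $S^n$ by $\Delta^n/\partial\Delta^n$. The shuffle map is a map of coalgebras, and its dual gives a quasi-isomorphism of dgas
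$$C^*(X;R)\to\Big(\bigotimes_i\HH^*(S^{n_i};R)\Big)\Big/\big(x_ix_j:\{i,j\}\notin K\big).$$
The target is Koszul over every field \cite{Froberg}. It is obtained by base change from an algebra that is free over $\ZZ$, so it is Koszul over every $R$. Hence $X$ is coformal over $R$, and $\cH_*(\Omega X;R)$ is the completion of
$$R\langle\alpha_1,\ldots,\alpha_r\rangle/\big([\alpha_i,\alpha_j]:\{i,j\}\in K,\ i\ne j\big),\qquad|\alpha_i|=n_i-1.$$
When circles and higher spheres both occur, these spaces are typically neither nilpotent nor aspherical. The simplest is $S^1\vee S^2$.
\end{example}

\begin{example} \label{ex:torsion} \emph{A Koszul space with torsion.}
For $m\geq2$ let
$$X=(S^2\vee S^2\vee S^3)\cup_fe^4,\qquad f=[\iota_1,\iota_2]-m\iota_3.$$
With suitable orientations, its Adams--Hilton model \cite{AH} is $\ZZ\langle\alpha,\beta,\gamma,\delta\rangle$, with generators of degrees $1,1,2,3$ and $d\delta=\alpha\beta+\beta\alpha-m\gamma$. Give the generators the weights $1,1,2,2$.

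We compute the homology by Anick's leading word argument \cite{Anick}. In each weight, filter the words by the lexicographic order with $\alpha>\beta>\gamma$, reading $\delta$ as $\alpha\beta$. The associated graded differential replaces $\delta$ by $\alpha\beta$. Occurrences of $\alpha\beta$ cannot overlap, so the homology is free on the words in $\alpha,\beta,\gamma$ that avoid $\alpha\beta$. Thus the model maps quasi-isomorphically onto
$$G=\ZZ\langle\alpha,\beta,\gamma\rangle/(\alpha\beta+\beta\alpha-m\gamma),$$
and $X$ is coformal over $\ZZ$. The linear part of the model shows that $\Ext^1_G=\ZZ^2$ has weight $1$, that $\Ext^2_G=\ZZ/m$ has weight $2$, and that the higher groups vanish. By Theorem \ref{thm:main}, $X$ is Koszul over $\ZZ$. Its cohomology is
$$\HH^*(X;\ZZ)=\ZZ[x,y]/(x^2,\,y^2,\,mxy).$$

This ring is not flat. Moreover $G$ is torsion-free while $\ov G/\ov G{}^2$ contains $\ZZ/m$, so $G$ is not generated in weight $1$ for any weight grading. Theorem \ref{thm:main} would therefore be false over $\ZZ$ if Koszul algebras were required to be flat, or to be quadratic.
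\end{example}

\begin{example} \emph{Completion is necessary.}
By \cite{KT} there is an aspherical space $X$ with a homology equivalence to $\mathbb{C}P^2$. Both $C^*(X;\QQ)$ and the uncompleted algebra $C_*(\Omega X;\QQ)\simeq\QQ[\pi_1X]$ are formal. But $\HH^*(X;\QQ)=\QQ[x]/(x^3)$ is not Koszul.
\end{example}

\begin{example} \label{ex:infinite} \emph{Finite type is necessary.}
Let $R=\ZZ$ and let $X$ be the rationalization of $S^2$. It is a suspension, so $C^*(X;\ZZ)$ is equivalent to a square-zero extension of $\ZZ$, which is formal. Also $C_*(\Omega X;\ZZ)$ is equivalent to the tensor algebra over $\ZZ$ on a copy of $\QQ$ in degree $1$. Thus $X$ is formal and coformal over $\ZZ$.

Its cohomology is $H=\ZZ\oplus W$, where $W=\Ext(\QQ,\ZZ)$ is a non-zero rational vector space in degree $3$. Given a weight grading, choose $w$ with $W(w)\neq0$. For every $\ell\geq1$, the group $\Ext_H^{\ell+1}(\ZZ,\ZZ)$ contains $\Ext_\ZZ(W(w)^{\tensor\ell},\ZZ)\neq0$ in weight $\ell w$. The equation $\ell+1=\ell w$ cannot hold for all $\ell$, so $H$ is not Koszul.
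\end{example}

\begin{example} \label{ex:converse} \emph{Koszul duality does not imply formality.}
Let $R=\QQ$ and $Y=(S^2)^3\vee S^2\vee S^2\vee S^3$. This space is formal and $H=\HH^*(Y;\QQ)$ is Koszul. Its minimal Quillen model has a quadratic differential $d_0$. The generators are $a_I$ for $\emptyset\neq I\subseteq\{1,2,3\}$, of degree $2|I|-1$, and $\alpha,\alpha',\beta$, of degrees $1,1,2$. Define $d$ by
$$d\,a_{123}=d_0\,a_{123}+[\alpha,[\alpha',\beta]]$$
and by $d=d_0$ on the other generators. The result is the Quillen model of a simply connected finite complex $X$. The quadratic part is unchanged, so $\HH^*(X;\QQ)=H$.

Give $a_I$ the auxiliary degree $|I|-1$ and the other generators the auxiliary degree $0$. Then $d_0$ lowers this degree by one and $d-d_0$ lowers it by two. The $d_0$-homology of the enveloping algebra is $H^!$, which lies in auxiliary degree $0$. So the associated spectral sequence collapses, and the evident algebra map $H^!\to\HH_*(\Omega X;\QQ)$ is an isomorphism. Thus the cohomology and the loop space homology of $X$ are Koszul, and they are dual to each other via the homology suspension.

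However, let $x,x',y$ be the cohomology classes corresponding to $\alpha,\alpha',\beta$. The cubic term of $d$ shows that the Massey product $\langle x,x',y\rangle$ is a generator of $\HH^6(X;\QQ)$. Its indeterminacy is zero, since $x$ and $y$ annihilate $\ov H$. So $X$ is not formal, and by Theorem \ref{thm:main} it is not coformal either. The conclusion of Theorem \ref{thm:dual} therefore does not characterize Koszul spaces, which answers \cite[Remark 2.15]{BB1}.
\end{example}

\end{document}
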